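\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sing}{\mathcal S}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Necks and compactness for minimal surfaces with connected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BBg}, Bernstein and Breiner state a compactness theorem for embedded minimal surfaces in $\Real^3$ of fixed genus whose boundary is connected and far from the genus. We show that the statement is false in that generality: a large piece of a helicoid can carry a small catenoidal neck far from its axis. We give short proofs of corrected versions of their compactness theorem and of their description of how the genus collapses. The proofs use neither an induction on the genus nor the no-mixing theorem.
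\end{abstract}
\maketitle

\section{Introduction}

This paper studies limits of embedded minimal surfaces with fixed genus and connected boundary. Following \cite{BBg}, we write $\E(1,g,R)$ for the compact, connected, embedded minimal surfaces of genus $g$ bounded by one smooth curve in $\partial B_R(0)$. The class $\E(1,g)=\E(1,g,\infty)$ of genus-$g$ helicoids consists of the properly embedded minimal surfaces of genus $g$ with one end.

Theorem 1.1 of \cite{BBg} asserts that, under the hypotheses of the theorem below, a sub-sequence converges to an element of $\bigcup_{l=1}^g\E(1,l)$. That assertion cannot be proved at full strength, because it is false (Theorem \ref{ExampleThm}). It becomes true, with the hypotheses unchanged, once a second kind of limit is allowed.

\begin{thm}\label{CompactThm}
Let $g\geq1$ and let $\Sigma_i\in\E(1,g,R_i)$ contain $0$. Assume that $\inj_{\Sigma_i}(0)\leq\Delta$, that $\inj_{\Sigma_i}\geq\epsilon>0$ on $\mathcal B_\Delta(0)$, and that $R_i/r_+(\Sigma_i)\to\infty$. Then a sub-sequence converges smoothly on compact sets, with multiplicity one, to a connected, properly embedded minimal surface $\Sigma_\infty$, and either
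\begin{enumerate}
\item $\Sigma_\infty\in\bigcup_{l=1}^g\E(1,l)$, or
\item $\Sigma_\infty$ has finite total curvature and at least two ends.
\end{enumerate}
If the numbers $r_+(\Sigma_i)$ are bounded, then $\Sigma_\infty\in\E(1,g)$.
\end{thm}

Here $r_+$ is the radius of the smallest ball holding all of the genus; see Section \ref{TopSec}. The second result of \cite{BBg} refines the lamination theory of Colding and Minicozzi \cite{CM5}. It too needs a correction.

\begin{thm}\label{CollapseThm}
Let $g\geq1$ and $\Sigma_i\in\E(1,g,R_i)$ with $R_i\to\infty$. Assume that $r_+(\Sigma_i)=1$, that the genus is centered at $0$, and that $\sup_{B_1\cap\Sigma_i}|A|^2\to\infty$. After passing to a sub-sequence and rotating, the curvature blows up exactly on the union of one vertical line $\Sing$ and a finite set $P$. Away from this union, the $\Sigma_i$ converge to the foliation by horizontal planes. If $P\subset\Sing$, then:
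\begin{enumerate}
\item The singular set is the $x_3$-axis, about which the $\Sigma_i$ form double spiral staircases, as in Theorem 0.9 of \cite{CM5}.
\item $P=\{p_1,\dots,p_l\}$ with $2\leq l\leq g$. Its lowest point is $p_1=(0,0,-1)$ and its highest is $p_l=(0,0,1)$. There are radii $r_j>0$ and $r_j^i\to0$ so that $B_{r_j}(p_j)\cap\Sigma_i$ and $B_{r_j^i}(p_j)\cap\Sigma_i$ have the same genus $g_j$, and $\sum_j g_j=g$.
\item All components of these intersections have connected boundary.
\item Any ball that misses $\bigcup_jB_{r_j^i}(p_j)$ meets $\Sigma_i$ only in disks.
\end{enumerate}
\end{thm}

Items (1)--(4) are the conclusions of Theorem 1.2 of \cite{BBg}, where $P\subset\Sing$ is not assumed. Since (1) forces $P\subset\Sing$, no weaker assumption would do. Both corrections are needed.

\begin{thm}\label{ExampleThm}
There is a sequence with $g=1$ and $R_i<\infty$ that satisfies the hypotheses of Theorem \ref{CompactThm} and converges to a catenoid. There is also one that satisfies the hypotheses of Theorem \ref{CollapseThm} and has $P\not\subset\Sing$. Thus Theorems 1.1 and 1.2 of \cite{BBg} fail as stated.
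\end{thm}

\begin{rem}
The second sequence also contradicts Theorem 1.3 of \cite{BB1}, which starts the inductions in \cite{BBg}. Both papers exclude necks by using the no-mixing theorem in the form it takes for planar domains. The version for genus $g$, in the last part of \cite{CM5}, is weaker: it allows up to $g$ exceptional neck points alongside the staircases. Our examples have boundary, and we do not decide whether such necks can form when every $R_i$ is infinite.
\end{rem}

The proofs of Theorems \ref{CompactThm} and \ref{CollapseThm} rest on the same general theory as \cite{BBg}: the lamination theorem, the one-sided curvature estimate and the chord-arc bound. No result of \cite{BBg} or \cite{BB1} is used. The simplification is to follow the subspace of homology carried by a convex set, rather than individual handles. One cutting argument then replaces the handle decompositions, the analysis of uniform collapse and the selection of closed geodesics.

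Several ideas are borrowed. The intersection form is used to count handles in \cite{CM3}. Lemma \ref{ConnectLem}, and the idea of playing a geodesic along the axis against the chord-arc bound, come from Lemmas 2.4 and 2.5 of \cite{BB1}. Two singular lines are excluded on topological grounds in \cite{BB1} and \cite{MPR1}. The examples were suggested by the balancing of necks in \cite{Tr} and, especially, in \cite{HTW}, where Hoffman, Traizet and White rule out distant necks for their symmetric surfaces. As in \cite{HKW}, we add a handle to the helicoid through its Weierstrass data, and we close one period with the deformation of L\'opez and Ros \cite{LR}.

Extrinsic and intrinsic open balls are written $B_r(x)$ and $\mathcal B_r(x)$, with $B_r=B_r(0)$, and $A$ is the second fundamental form. The injectivity radius never exceeds the distance to the boundary. Spheres are chosen transverse to the surfaces they cut. The genus of a disconnected surface is the sum over its components.

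\section{Concentration of the Genus}

We first show that the topology can concentrate at only finitely many points, so that the lamination theory applies. Near any other singular point the surfaces are locally connected, uniformly in $i$. This lets us cut a cycle into small ones, which is the main step of Theorem \ref{CollapseThm}.

\subsection{Topological preliminaries}\label{TopSec}

\begin{defn}[\cite{BBg}]
For $\Sigma\in\E(1,g,R)$, the number $r_+(\Sigma)$ is the infimum of the radii of the balls $B\subset B_R$ for which $B\cap\Sigma$ has a component of genus $g$. The genus is \emph{centered at} $x$ if $B_r(x)\cap\Sigma$ has such a component whenever $r>r_+(\Sigma)$.
\end{defn}

In this section and the next, homology has coefficients in $\mathbb Z_2$. As $\Sigma$ has one boundary curve or one end, $H_1(\Sigma)$ has dimension $2g$ and its intersection form is non-degenerate. For an open convex set $K$, let $V(K)$ be the image of $H_1(\Sigma\cap K)$ in $H_1(\Sigma)$.

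\begin{lem}\label{HomLem}
Let $\Sigma\in\E(1,g,R)$ and let $K,K'$ be open and convex.
\begin{enumerate}
\item The map $H_1(\Sigma\cap K)\to H_1(\Sigma)$ is injective. In particular, $V(K)=0$ if and only if $K$ meets $\Sigma$ only in disks.
\item If $K\cap K'=\emptyset$, then $V(K)$ and $V(K')$ are orthogonal.
\item If the form is non-degenerate on $V(K)$, then $\Sigma\cap K$ has genus $\frac12\dim V(K)$, and each component that is the interior of a compact surface has connected boundary.
\end{enumerate}
\end{lem}

\begin{proof}
Represent a class in the kernel by a closed embedded $1$-manifold. It bounds a compact region of $\Sigma$, which lies in $K$ by the convex hull property. This gives (1), and (2) is clear. For (3), recall that on a compact connected surface with $b\geq1$ boundary curves, the radical of the form has dimension $b-1$.
\end{proof}

For the rest of the section, $\Sigma_i\in\E(1,g,R_i)$ with $g\geq1$ and $R_i\to\infty$, and $V_i$ refers to $\Sigma_i$. Pass to a sub-sequence so that, for every rational ball $B$, $\dim V_i(B)$ is eventually constant and $\sup_{B\cap\Sigma_i}|A|$ converges in $[0,\infty]$. Set
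\[
P=\{p\in\Real^3:\text{ for each }r>0,\ V_i(B_r(p))\neq0\text{ for all large }i\}.
\]
Every point outside $P$ lies in a ball that, for large $i$, meets $\Sigma_i$ only in disks. The curvature blows up at each point of $P$, since a curvature bound would make $\Sigma_i$ a union of graphs nearby.

\begin{lem}\label{FiniteLem}
The set $P$ has at most $2g$ points.
\end{lem}

\begin{proof}
Suppose $p_1,\dots,p_{2g+1}\in P$ are distinct. For small $s$ and large $i$, choose closed embedded $1$-manifolds $c_j\subset\Sigma_i\cap B_s(p_j)$ that are non-zero in homology. Some non-empty collection of them bounds a compact region $\Gamma\subset\Sigma_i$. On a minimal surface,
\[
\Delta\log|x-p|=2|(x-p)^\perp|^2/|x-p|^4\geq0 .
\]
So $\prod_j|x-p_j|$ attains its maximum over $\Gamma$ on $\partial\Gamma$, where it is $O(s)$. For small $s$, this confines $\Gamma$ to disjoint balls about the $p_j$. Each $c_j$ in the collection then bounds by itself, a contradiction.
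\end{proof}

\subsection{Limit laminations}

We use the lamination theory of \cite{CM5} in the form given by Meeks, P\'erez and Ros \cite[Theorem 2.2]{MPR1}, which is derived from \cite{MPR2}. Convergence to a lamination on an open set means that the curvature is locally bounded there and that the local sheets converge smoothly to leaves.

\begin{thm}\label{LamThm}
Let $\Sigma_i\subset\Real^3$ be connected, properly embedded minimal surfaces of bounded genus, whose boundaries are compact or empty and diverge to infinity. Suppose each point outside a finite set $P$ lies in a ball that, for large $i$, meets $\Sigma_i$ only in disks. After passing to a sub-sequence and rotating, one of the following holds:
\begin{enumerate}
\item[(a)] The $\Sigma_i$ converge smoothly on compact sets, with multiplicity one, to a connected, non-flat, properly embedded minimal surface.
\item[(b)] Away from $P$, they converge to a lamination by horizontal planes.
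\item[(c)] Away from $P\cup\Sing$, they converge to the foliation by horizontal planes, where $\Sing$ consists of one or two vertical lines. The curvature is unbounded near each point of $\Sing$, and a pair of multi-valued graphs spirals about each line.
\end{enumerate}
\end{thm}

We also need the one-sided curvature estimate \cite[Corollary 0.4]{CM4} and the chord-arc bound \cite[Proposition 1.1]{CY}.

\begin{thm}\label{DiskThm}
There are $\eta,\delta\in(0,1)$ and $C_0$ so that the following holds for every properly embedded minimal surface $\Sigma\subset\Real^3$.
\begin{enumerate}
\item Suppose $\partial\Sigma$ misses $B_r(y)$ and two distinct components $\Sigma'$, $\Sigma''$ of $\Sigma\cap B_r(y)$ meet $B_{\eta r}(y)$. If $\Sigma'$ is a disk, then $|A|\leq C_0/r$ on $\Sigma'\cap B_{\eta r}(y)$.
\item If $\inj_\Sigma(q)\geq r$, then the component of $\Sigma\cap B_{\delta r}(q)$ through $q$ is a disk contained in $\mathcal B_{r/2}(q)$.
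\end{enumerate}
\end{thm}

By Lemma \ref{FiniteLem}, Theorem \ref{LamThm} applies to our sequence.

\begin{lem}\label{ConnectLem}
In case (c), let $y\in\Sing\setminus P$ and let $r$ be small. For large $i$, any two points of $\Sigma_i\cap B_{\eta r}(y)$ are joined by a path in $\Sigma_i\cap B_r(y)$.
\end{lem}

\begin{proof}
All components of $\Sigma_i\cap B_r(y)$ are disks. If two of them met $B_{\eta r}(y)$, then Theorem \ref{DiskThm}(1) would bound $|A|$ on all of $\Sigma_i\cap B_{\eta r}(y)$. But the curvature blows up at $y$.
\end{proof}

\begin{prop}\label{OneLineProp}
In case (c), $\Sing$ is a single line. Case (b) does not occur if, for some fixed $C$, $V_i(B_C)=H_1(\Sigma_i)$ for all $i$.
\end{prop}

\begin{proof}
Suppose there are two lines. Pick points $y_1,y_2$ on them at a common height that no point of $P$ has, and let $r$ be small. For large $i$, $\Sigma_i$ contains nearly horizontal arcs $\alpha_0,\dots,\alpha_{2g+1}$, at distinct limiting heights, that run over $[y_1,y_2]$ from $B_{\eta r}(y_1)$ to $B_{\eta r}(y_2)$. By Lemma \ref{ConnectLem}, for $j\geq1$ we can complete $\alpha_0\cup\alpha_j$ to a closed curve $c_j$ using paths in $B_r(y_1)$ and $B_r(y_2)$.

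Let $K$ be the $r$-neighborhood of $[y_1,y_2]$. The plane bisecting this segment cuts $\Sigma_i\cap K$ in nearly horizontal, properly embedded arcs. The one that meets $\alpha_j$ crosses $c_j$ once and misses the other $c_k$. So $c_1,\dots,c_{2g+1}$ are independent in $H_1(\Sigma_i\cap K)$, contrary to Lemma \ref{HomLem}(1).

Now suppose that (b) holds and $V_i(B_C)=H_1(\Sigma_i)$. By Lemma \ref{HomLem}(2), $P\subset\bar B_C$. Let $Z=\{x_1^2+x_2^2<4C^2,\ |x_3|<2C\}$, and let $\Omega$ be a component of $\Sigma_i\cap Z$ that meets $B_C$ and is not a disk. For large $i$, any component that reaches height $\pm3C/2$ is a nearly horizontal graph, and so misses $B_C$. Hence $\partial\Omega$ lies on the side of $Z$, where the tangent planes are nearly horizontal. It is connected by Lemma \ref{HomLem}(3) and embedded, so it is a graph over a circle. By Rad\'o's theorem, which holds for any topological type \cite{Me}, $\Omega$ is a graph over the disk. This is a contradiction.
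\end{proof}

\subsection{The proof of Theorem \ref{CollapseThm}}

\begin{proof}
We have $V_i(B_r)=H_1(\Sigma_i)$ for all $r>1$, so $P\subset\bar B_1$. The curvature is unbounded, which excludes (a). By Proposition \ref{OneLineProp}, (c) holds with one line. This proves the first assertion.

Assume now that $P\subset\Sing$. We claim that for each $s>0$ and all large $i$,
\begin{equation}\label{SumEq}
H_1(\Sigma_i)=\sum_{p\in P}V_i(B_s(p)).
\end{equation}
By compactness, if $r$ is small and $i$ is large, then each ball $B_{2r}(y)$ with $y\in\Sing$ and $|x_3(y)|\leq4$ either lies in some $B_s(p)$ or has $V_i(B_{2r}(y))=0$. Choose $y_0,\dots,y_n\in\Sing\setminus P$, with heights increasing from about $-3$ to about $3$ in steps smaller than $r$. By Lemma \ref{ConnectLem} there is a $\lambda\in(0,r)$ so that, for large $i$, each $\Sigma_i\cap B_\lambda(y_k)$ lies in one component of $\Sigma_i\cap B_r(y_k)$.

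Let $\rho$ be the distance to $\Sing$. Where $\rho\geq\lambda/2$, the tangent planes become horizontal, uniformly on compact sets. So the flow of $-\nabla^{\Sigma_i}\rho$, cut off so as to fix $\{\rho\leq\lambda/2\}$, pushes $\Sigma_i\cap B_2$ into the tube $\{\rho<\lambda\}$ and changes heights by $o(1)$. Every class is therefore represented by a cycle in the tube, between the heights of $y_0$ and $y_n$.

Cut this cycle with the horizontal planes through the $y_k$. It crosses the $k$-th plane at an even number of points, all in $B_\lambda(y_k)$. Join these in pairs inside $\Sigma_i\cap B_r(y_k)$, and add each joining path to both adjacent pieces. The cycle is now a sum of cycles, each lying in some $B_{2r}(y_k)$. This proves \eqref{SumEq}.

List the points $p_1,\dots,p_l$ of $P$ by increasing height, and choose $r_j$ so that the balls $B_{r_j}(p_j)$ are disjoint. By a diagonal argument there are $r_j^i\to0$ so that the spaces $V_i(B_{r_j^i}(p_j))$ span $H_1(\Sigma_i)$. Orthogonal subspaces that span a non-degenerate space form a direct sum, and each is non-degenerate. This applies to both families of balls, so $V_i(B_{r_j^i}(p_j))=V_i(B_{r_j}(p_j))$. Along a sub-sequence this space has constant dimension $2g_j>0$, and $\sum_jg_j=g$. In particular $l\leq g$. Lemma \ref{HomLem}(3) gives the statements about genus and boundary. If a ball $B$ misses every $B_{r_j^i}(p_j)$, then $V_i(B)$ is orthogonal to all of $H_1(\Sigma_i)$ and so vanishes. This is (4).

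It remains to locate $P$. By Lemma \ref{HomLem}(1), the non-disk components of the sets $\Sigma_i\cap B_{r_j^i}(p_j)$ all lie in the genus $g$ component of $\Sigma_i\cap B_2$. Join them by paths there, and push the paths into the tube. Let $y_k$ be the last of our points below $p_1$, and $y_{k'}$ the first above $p_l$. Replace each excursion below the height of $y_k$ by a path in $B_r(y_k)$, and do likewise above $y_{k'}$. The new paths stay within $2r$ of $[p_1,p_l]$, so
\[
1=r_+(\Sigma_i)\leq\tfrac12|p_1-p_l|+2r .
\]
Since $r$ is arbitrarily small and $P\subset\bar B_1$, the points $p_1$ and $p_l$ are antipodal on the unit sphere. Hence $l\geq2$ and $\Sing$ is the $x_3$-axis.
\end{proof}

\section{Proof of Theorem \ref{CompactThm}}

The hypotheses provide a geodesic loop along which the injectivity radius is bounded below. We use it first to show that the boundaries diverge, and then to exclude the flat limits in Theorem \ref{LamThm}.

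\begin{proof}
The distance from $0$ to $\partial\Sigma_i$ exceeds $\Delta$, and the Gauss curvature is non-positive. So there is a simple geodesic loop $\gamma_i$ at $0$ of length $2\inj_{\Sigma_i}(0)\in[2\epsilon,2\Delta]$. It is not contractible, and $\inj_{\Sigma_i}\geq\epsilon$ along it.

\medskip\noindent\emph{Step 1: $R_i\to\infty$.}
Otherwise, along a sub-sequence, there are $s_i\to0$ and points $x_i$ so that $\Sigma_i\cap B_{s_i}(x_i)$ has a component of genus $g$. Fix $\sigma<\delta\epsilon/2$, and let $\Omega_i$ be the component of $\Sigma_i\cap B_\sigma(x_i)$ that contains it. By Theorem \ref{DiskThm}(2), $\gamma_i$ misses $\Omega_i$.

Since $\Omega_i$ carries all of $H_1(\Sigma_i)$, the loop $\gamma_i$ is null-homologous. It bounds a compact region $\Gamma_i$, which is not a disk and so has positive genus. Thus $\Gamma_i$ meets $\Omega_i$, and hence contains it. It follows that $\partial\Omega_i\subset\partial B_\sigma(x_i)$, and this boundary is connected by Lemma \ref{HomLem}(3). With $\nu$ the conormal,
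\[
\operatorname{Area}(\Omega_i)\leq\operatorname{Area}(\Gamma_i)=\frac12\int_{\gamma_i}x\cdot\nu\leq\Delta^2 .
\]
Apply Theorem \ref{LamThm} to $s_i^{-1/2}(\bar\Omega_i-x_i)\in\E(1,g,\sigma s_i^{-1/2})$. All the homology of these surfaces concentrates at $0$. This excludes (a) and, by Proposition \ref{OneLineProp}, also (b). The monotonicity formula bounds their areas on compact sets, which excludes (c). This is a contradiction.

\medskip\noindent\emph{Step 2: the $\Sigma_i$ satisfy (a).}
Suppose that (b) or (c) holds, and put $\Sing=\emptyset$ in case (b). Pass to a sub-sequence so that the lengths of the $\gamma_i$ tend to $T\geq2\epsilon$. Parametrize the loops with constant speed on $[0,T]$, and assume they converge uniformly to a loop $\gamma$. Short sub-arcs minimize, so
\begin{equation}\label{MinEq}
\dist_{\Sigma_i}(\gamma_i(t),\gamma_i(t'))\to|t-t'|\qquad\text{if }|t-t'|\leq\epsilon/2 .
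\end{equation}

Call $t$ \emph{regular} if $|A|$ is uniformly bounded on intrinsic balls of a fixed radius about $\gamma_i(t)$. Such balls sub-converge to horizontal disks. So near a regular $t$, $\gamma$ is a horizontal line of unit speed. By Theorem \ref{DiskThm}, $t$ is regular whenever the following holds for some $r\leq\epsilon$:
\begin{itemize}
\item[$(*)$] there are points of $\Sigma_i$ that tend to $\gamma(t)$ but lie outside the disk component of $\Sigma_i\cap B_{\delta r}(\gamma_i(t))$ through $\gamma_i(t)$.
\end{itemize}
If $\gamma(t)\in P$, then $(*)$ holds, since a disk carries no homology. Hence every $t$ with $\gamma(t)\notin\Sing$ is regular.

A line segment does not close up, so $\gamma$ meets $\Sing$ and we are in case (c). By Proposition \ref{OneLineProp}, $\Sing$ is one vertical line, and a horizontal line meets it at most once. Therefore $\gamma^{-1}(\Sing)=[d,T-d]$, where $d=\dist(0,\Sing)$. Moreover, $\gamma$ leaves $0$ and returns to it along the same horizontal segment.

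Suppose $d<T/2$. Then $\gamma|_{[d,T-d]}$ is a closed path in a line, so it contains times $t<t'\leq t+\epsilon/2$ with $\gamma(t)=\gamma(t')$. By \eqref{MinEq} and Theorem \ref{DiskThm}(2), the points $\gamma_i(t')$ verify $(*)$ with $r=t'-t$. So $t$ is regular and $\gamma$ leaves $\Sing$ just after time $t$, which is absurd.

Suppose $d=T/2$. The geodesics $\gamma_i(t)$ and $\gamma_i(T-t)$ start at the same point with the same limiting velocity. All times in $[0,T/2)$ are regular. So for each $t<T/2$, the Jacobi equation gives $\dist_{\Sigma_i}(\gamma_i(t),\gamma_i(T-t))\to0$. For $t=T/2-\epsilon/4$ this contradicts \eqref{MinEq}.

\medskip\noindent\emph{Step 3: the limit.}
Let $\Sigma_\infty$ be the limit in (a). It contains a geodesic loop, so it is not simply connected. For almost every $r$ and all large $i$, $\Sigma_\infty\cap B_r$ is diffeomorphic to $\Sigma_i\cap B_r$. Lemma \ref{HomLem}(1) then gives $\dim H_1(\Sigma_\infty)\leq2g$. If $\Sigma_\infty$ has one end, it lies in $\E(1,l)$ for some $1\leq l\leq g$. Otherwise it has finite total curvature, by Collin's theorem \cite{Co} on properly embedded minimal surfaces of finite topology with at least two ends.

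Finally, suppose $r_+(\Sigma_i)$ is bounded. As $V_i(B_{2\Delta})\neq0$, any ball holding the genus meets $B_{2\Delta}$, by Lemma \ref{HomLem}(2). So $V_i(B_C)=H_1(\Sigma_i)$ for a fixed $C$. Then $H_1(\Sigma_\infty)$ has dimension $2g$ and a non-degenerate intersection form, that is, $\Sigma_\infty\in\E(1,g)$.
\end{proof}

\section{Proof of Theorem \ref{ExampleThm}}

We join two adjacent sheets of a helicoid by a neck at a large distance $D$ from the axis. Heuristically, the neck is held in place by a slight relative tilt of the sheets, and the tilt is too small to make them cross until far beyond distance $D$.

In this section $i=\sqrt{-1}$, $L$ is large and $D=\sinh L$. All estimates refer to $L\to\infty$, and are uniform in the points and parameters involved.

\subsection{The Weierstrass data}

The parameters are
\[
(a,\tau,\phi)\in Q=[-1,1]\times[1/L,2/L]\times[-1/D,1/D].
\]
Define $\theta\in(0,\pi)$ and $m,\kappa,\alpha,\beta\in\mathbb C$ by
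\[
D\cos\theta=a,\quad m=L+i\theta,\quad \kappa\sinh m=i\tau e^{i\phi},\quad \alpha=m+\kappa,\quad\beta=m-\kappa .
\]
Then $\theta=\pi/2+O(1/D)$, both $\sinh m$ and $\cosh m$ equal $iD+O(1)$, and $\kappa=(\tau/D)(1+O(1/D))$.

Let $M$ be the once-punctured torus $y^2=x(x-\alpha^2)(x-\beta^2)$. For a real number $\lambda$, fixed below, consider the holomorphic forms
\[
\omega_+=e^{\lambda}(\cosh\sqrt x+1)(x-\beta^2)\frac{dx}{2y},\qquad
\omega_-=e^{-\lambda}(\cosh\sqrt x-1)(x-\alpha^2)\frac{dx}{2y}.
\]
They have no common zero, and $\omega_+\omega_-=(d\cosh\sqrt x)^2$. Integrating from $x=0$, we obtain a conformal minimal immersion
\[
X=\Big(\re\int\frac{\omega_++\omega_-}2,\ \ \im\cosh\sqrt x,\ \ \im\int\frac{\omega_+-\omega_-}2\Big).
\]
Its first and third components may have periods.

We use two charts. Call the closed curve over $\{\xi^2:\xi\in[\beta,\alpha]\}$ the \emph{waist}. Its complement in $M$ is the plane of $\xi=s+it$, slit along $\pm[\beta,\alpha]$, with $x=\xi^2$ and $y\sim\xi^3$ at infinity. There
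\begin{equation}\label{XiEq}
\omega_\pm=(\cosh\xi\pm1)e^{\pm\mu}d\xi,\qquad
\mu=\lambda+\artanh\frac{\kappa}{\xi-m}-\artanh\frac{\kappa}{\xi+m}.
\end{equation}
Replacing $\mu$ by $0$ gives the helicoid $H=(\sinh s\cos t,\sinh s\sin t,t)$.

Near the waist we use $v=v_1+iv_2\in\mathbb C/2\pi i\mathbb Z$, with $\xi=m+\kappa\cosh v$ for $v_1>0$. The waist is $\{v_1=0\}$, and $\beta$ is the point $v=i\pi$. The involution $y\mapsto-y$ acts as $\xi\mapsto-\xi$ and as $v\mapsto-v$. Writing $w=m+\kappa\cosh v$, we have on both sides of the waist
\begin{equation}\label{VEq}
\omega_\pm=\kappa(\cosh w\pm1)e^{\pm\nu}(\cosh v\pm1)\,dv,\qquad
\nu=\lambda-\artanh\frac{\kappa}{w+m}.
\end{equation}

By \eqref{VEq}, the integral of $\omega_\pm$ over the waist is $2\pi ie^{\pm\lambda}J_\pm$, where $J_\pm$ does not depend on $\lambda$ and
\[
J_\pm=\pm\kappa(\cosh m\pm1)\big(1+O(|\kappa|)\big).
\]
We set $\lambda=\frac12\log|J_-/J_+|$. Since $\re\cosh m=O(1)$, this gives $\lambda=O(D^{-2}+|\kappa|)=O(|\kappa|)$. The period of $X_1+iX_3$ around the waist is $\pi i(e^\lambda J_+-e^{-\lambda}\bar J_-)$, and it vanishes exactly when $J_+J_->0$. As $J_+J_-=\tau^2e^{2i\phi}(1+O(|\kappa|))$,
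\begin{equation}\label{ArgEq}
\arg(J_+J_-)=2\phi+o(1/D).
\end{equation}
In particular this period is $O(\tau/D)$ throughout $Q$, and it does not affect the estimates that follow.

\subsection{Comparison with the helicoid and the catenoid}

Put
\[
U=\{|\sinh s|\leq2\sqrt LD,\ |t|\leq2\sqrt LD\},\qquad
N=\{|\kappa|\cosh v_1\leq L^{-3/2}\}.
\]
The cylinder $N$ contains all points within $\frac12L^{-3/2}$ of $\pm m$, and $|v_1|\leq L$ on it. Let $Y=(-\cosh v_1\sin v_2,\cosh v_1\cos v_2,v_1)$ be the standard catenoid.

\begin{lem}\label{EstLem}
\begin{enumerate}
\item Integrate from $0$ in the slit plane. On $U$ we have $X_1=H_1+o(1)$ and $X_2=H_2$. At points at least $\frac12L^{-2}$ from $\pm m$, we also have $X_3=H_3+o(1)$ and $|dX-dH|=o(\cosh s)$.
\item Integrate from $\beta$ in $N$. Then $|dX-\tau\,dY|=o(\tau\cosh v_1)$ on $N$. The difference $X-X(\beta)-\tau(Y-Y(i\pi))$ has horizontal part $o(\tau\cosh v_1)$ and vertical part $o(\tau)$.
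\end{enumerate}
\end{lem}

\begin{proof}
We begin with (2). On $N$ we have $\nu=O(|\kappa|)$, and both $\kappa\cosh w$ and $\kappa\sinh w$ equal $i\tau(1+O(|\kappa|\cosh v_1+1/D))$. Expanding \eqref{VEq} gives
\begin{align*}
\tfrac12(\omega_++\omega_-)&=\big(i\tau\cosh v+o(\tau\cosh v_1)\big)dv,\\
d\cosh\sqrt x&=\big(i\tau\sinh v+o(\tau\cosh v_1)\big)dv,\\
\tfrac12(\omega_+-\omega_-)&=\big(i\tau+O(|\kappa|\cosh v_1)\big)dv .
\end{align*}
The leading terms produce $\tau Y$. Integrate the errors along the waist and then in the $v_1$ direction. The vertical error is $O(|\kappa|\cosh v_1)=O(L^{-3/2})=o(\tau)$.

For (1), both $X$ and $H$ turn $\xi\mapsto-\xi$ into the half-turn about the $x_2$-axis, so we may take $s\geq0$. Where $|\xi-m|\geq2|\kappa|$, we have $|\mu|\leq C|\kappa|(1+|\xi-m|^{-1})$. By \eqref{XiEq},
\[
|d(X_1-H_1)|\leq C(|\mu|^2\cosh s+|\mu|)|d\xi|,\qquad
|d(X_3-H_3)|\leq C|\mu|\cosh s\,|d\xi| .
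\]
This gives the bound on $dX-dH$.

Let $r=\min\{1,|\xi-m|\}$. Reach $\xi$ by moving along the imaginary axis and then horizontally, going around the disk of radius $r$ about $m$ if it is in the way. Outside the unit disk about $m$, the path has $\int\cosh s\,|d\xi|=O(\sqrt LD)$, so it contributes $O(|\kappa|\sqrt LD)=O(L^{-1/2})$ to either difference. Inside that disk, $\cosh s=O(D)$. The contribution to $X_1-H_1$ is then
\[
O\big(D|\kappa|^2/r+|\kappa|\log(2/r)\big)=O(\tau).
\]
The contribution to $X_3-H_3$ is $O(\tau\log(2/r))$, which is $o(1)$ for $r\geq\frac12L^{-2}$. Finally, on $\{|\xi-m|\leq2|\kappa|\}$ the function $H_1$ oscillates by $O(\tau)$, and so does $X_1$ by (2).
\end{proof}

\begin{prop}\label{EmbedProp}
For each large $L$ there are parameters in $Q$ for which $X$ is single-valued on $M$. For these, $X$ is injective on $U$, with the waist included.
\end{prop}

\begin{proof}
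Let $\sigma$ be the path from $0$ to $i\im\beta$ and then horizontally to $\beta$. With its image under the involution, it forms a closed curve that crosses the waist once. This curve and the waist generate $H_1(M;\mathbb Z)$. The period of $(X_1,X_3)$ along it is twice the value at $\beta$, computed along $\sigma$.

Lemma \ref{EstLem}(1) gives $X_1(\beta)=a+o(1)$. At the point of $\sigma$ at distance $L^{-2}$ from $m$, we have $X_3=\pi/2+o(1)$ and $v_1=L+O(\log L)$. So Lemma \ref{EstLem}(2) gives
\[
X_3(\beta)=\pi/2-\tau L+o(1).
\]
Now use $1<\pi/2<2$ and \eqref{ArgEq}. The continuous functions $X_1(\beta)$, $X_3(\beta)$ and $\arg(J_+J_-)$ have opposite signs on the two faces of $Q$ on which, respectively, $a$, $\tau$ and $\phi$ are extreme. By the Poincar\'e--Miranda theorem they have a common zero. There all periods vanish.

Fix these parameters and suppose $X(q)=X(q')$. There are three cases.

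First let both points be at least $L^{-2}$ from $\pm m$, with coordinates $\xi,\xi'$. Then $|H(\xi)-H(\xi')|=o(1)$, and the formula for $H$ gives $|\xi-\xi'|\cosh s=o(1)$. Along $[\xi,\xi']$, Lemma \ref{EstLem}(1) shows that $dX$ is within $o(\cosh s)$ of the fixed linear map $dH(\xi)$. That map stretches lengths by $\cosh s$, so $\xi=\xi'$.

Next let both points lie in $N$, with coordinates $v,v'$. By Lemma \ref{EstLem}(2), the vertical components give $v_1-v_1'=o(1)$. The horizontal components then give $v_2-v_2'=o(1)$ modulo $2\pi$. Along $[v,v']$, $dX$ is within $o(\tau\cosh v_1)$ of $\tau\,dY(v)$, which stretches lengths by $\tau\cosh v_1$. So $v=v'$.

In the remaining case, one point, say $q$, is within $L^{-2}$ of $\pm m$. By Lemma \ref{EstLem}(1), $(H_1,H_2)$ at $q'$ is within $O(D/L^2)$ of $(0,D)$. So $q'$ is within $O(L^{-2})$ of $\pm m+2\pi ik$ for an integer $k$. If $k\neq0$, then $|X_3(q')|\geq3\pi/2-o(1)$, whereas $|X_3|\leq2+o(1)$ on $N$. Thus $k=0$ and both points lie in $N$.
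\end{proof}

\subsection{The two sequences}

\begin{proof}[Proof of Theorem \ref{ExampleThm}]
Let $|c|\leq10D$, and choose $R\in[\frac12\sqrt LD,\sqrt LD]$ with $\partial B_R(c)$ transverse to $X$. Let $\Sigma$ be the component of $X^{-1}(\bar B_R(c))$ that contains the waist. By Lemma \ref{EstLem}(1) it does not reach $\partial U$, so it is compact and embedded by $X$.

The two generators of homology lie in $B_{2D}$. Hence $\Sigma$ has genus one and $r_+\leq2D$. Its complement in the closed torus consists of one disk for each boundary curve. A disk without the puncture would violate the convex hull property, so $\partial\Sigma$ is connected. Thus
\[
\Sigma-c\in\E(1,1,R),\qquad R/r_+\geq\sqrt L/4\to\infty .
\]

Take $c=X(\beta)$ and consider $\tau^{-1}(\Sigma-c)$. By Lemma \ref{EstLem}(2), intrinsic balls about $0$ of any fixed radius converge smoothly to those of a catenoid whose waist passes through $0$ and has length $2\pi$. So, for large $L$, the hypotheses of Theorem \ref{CompactThm} hold with $\Delta=4$ and $\epsilon=1$. The limit of a sub-sequence is connected and contains the catenoid, so it is the catenoid.

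For the second sequence, note that a ball holding the genus contains a closed curve that crosses the waist an odd number of times. Such a curve cannot stay in $N$, so $r_+/\tau\to\infty$. Also, every such ball of radius at most $2D$ lies in $B_{6D}$. Hence $r_+$ and the centers of the genus do not depend on $c$, and we may take $c$ to be such a center.

The closed ball $\bar B_{r_+}(c)$ meets the waist. After dilating by $1/\tau$ about $X(\beta)$, these balls sub-converge to a half-space or to $\Real^3$. A catenoid meets every open half-space, so $\sup|A|$ over $\Sigma\cap B_{r_+}(c)$ is at least a fixed multiple of $1/\tau$. Therefore the surfaces $r_+^{-1}(\Sigma-c)$ satisfy the hypotheses of Theorem \ref{CollapseThm} with $g=1$. Conclusion (2) of that theorem is impossible when $g=1$, so $P\not\subset\Sing$.
\end{proof}

\end{document}
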